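# A Dividing Line for Definability of Derivations in Reducts of Differentially Closed Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the solution set of a differential equation $f(x,y)=0$ in a differentially closed field. The leading term of $f$ determines finitely many foliations of the plane, provided its coefficients involve no derivatives. We prove that no equation with a given leading term defines the derivation if and only if none of these foliations is given by a closed form or a Riccati equation. In that case every such equation, whatever its order and lower terms, satisfies an Ax–Schanuel inequality and the matching existential closedness property. This applies to generic equations. We also prove that no algorithm decides whether a given definable curve defines the derivation.

**MSC:** 03C60, 12H05, 03D35, 32M25.

**Keywords:** Differentially closed field, reduct, Ax–Schanuel inequality, foliation, undecidability.

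## 1 Introduction

Let $\mathcal F=(F;+,\cdot,0,1,t,D)$ be an uncountable saturated differentially closed field, where $Dt=1$. For a definable set $E$, let $\mathcal F_E$ be the reduct $(F;+,\cdot,0,1,t,E)$. Aslanyan [As17] raised the following question.

**Question 1.1.** For which $E$ is $D$ definable in $\mathcal F_E$?

He asked for a dividing line comparable to local modularity, and expected the answer to be negative for generic $E$. His motivation was a second question, stated formally in [As22]: which differential equations satisfy an *adequate* Ax–Schanuel inequality? Roughly, this means an inequality which describes the reduct once it is combined with an existential closedness statement.

The standard adequate inequalities are those for exponential equations [Ax71, Ki09] and for the $j$-function [PT16, AEK21]. A general Ax–Schanuel theorem for flat principal connections is proved in [BCFN]. In all these cases the solutions lie in the leaves of a foliation, and there is a group behind the equation. The equations treated here need have neither property.

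Let $f\in F\{X,Y\}$ have order $r\ge1$ and degree $m$ in $(D^rX,D^rY)$. We say that $f$ *has symbol* $P$ if
$$f=P(X,Y;D^rX,D^rY)+(\text{terms of degree}<m\text{ in }D^rX,D^rY),$$
where $P$ is a polynomial in four variables, homogeneous of degree $m$ in the last two. Every first-order equation has a symbol.

The form $P(x,y;dx,dy)$ is a product of $1$-forms with algebraic coefficients, called the *branches* of $P$. A branch is *classical* if it is proportional to a closed form, or to a Riccati form $dv-(a_0+a_1v+a_2v^2)du$. Here $u,v$ are algebraic functions of $x,y$, and the $a_j$ are algebraic functions of $u$.

**Theorem 1.2.** *For a symbol $P$ the following are equivalent.*

1. *No branch of $P$ is classical.*
2. *$D$ is not definable in $\mathcal F_E$, even with parameters, for any equation $E$ of any order with symbol $P$.*
3. *The same holds for all first-order equations with symbol $P$.*

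The reason for non-definability is an Ax–Schanuel theorem. Fix a countable algebraically closed differential field $k_0$ containing $t$ and the coefficients of $f$. Let $k$ be the field of elements differentially algebraic over $k_0$. It plays the part of the constants in Ax's theorem. Let $\mathcal K$ be the set of algebraically closed subfields of $F$ which contain $k$ and have finite transcendence degree over it.

An *atom* is a field $L_p=k(p)^{\rm alg}$ with $p\in E$ and $\operatorname{td}(p/k)=2$. For $K\in\mathcal K$ put
$$\delta(K)=\operatorname{td}(K/k)-\#\{\text{atoms contained in }K\}.$$
Call $K$ *strong* if $\delta(K')\ge\delta(K)$ for all $K'\supseteq K$ in $\mathcal K$. We write $\operatorname{dtd}$ for differential transcendence degree, and $p_I=(p_i)_{i\in I}$.

**Theorem 1.3.** *Suppose $E$ has a symbol with no classical branch.*

**(AS)** *For every $K\in\mathcal K$ we have $\delta(K)\ge\operatorname{dtd}(K/k)$.*

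**(EC)** *Let $M\supseteq k_0$ be a countable algebraically closed differential field. Let $(p_1,\dots,p_n)$ be a generic point over $M$ of an irreducible variety $V\subseteq(F^2)^n$ defined over $M$. Suppose the fields $k_0(p_i)^{\rm alg}$ are distinct and have transcendence degree $2$ over $k_0$, and that $\operatorname{td}(p_I/M)\ge|I|$ for all $I$. Then $E^n$ contains a point of $V$ generic over $M$.*

**(H)** *Every $k$-isomorphism between strong fields which preserves $E$ is elementary in $\mathcal F_E$.*

Thus, over $k$, the reduct is governed by a predimension of the kind used by Hrushovski and Poizat [Hr93, Po99]. For instance, the theorem applies to
$$\big(x(x-1)D^ry-((x-1)y^2+xy^3)D^rx\big)^m=h(x,y)$$
for every differential polynomial $h$ of order less than $r$. It also applies generically.

**Theorem 1.4.** *Let $r,m\ge1$ and $e\ge4$. Let $f$ be the polynomial of order $r$, of degree $m$ in the proper derivatives of $X,Y$, and of degree $e$ in $X,Y$, whose coefficients are differentially independent. Then $D$ is not definable in $\mathcal F_E$. Moreover, distinct points $p_1,\dots,p_n\in E\setminus k^2$, with $n\geq1$, satisfy*
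$$\operatorname{td}(p_1,\dots,p_n/k)\ge n+1.$$

For generic equations in one unknown, independence of solutions is studied in [Ja21, DF23].

Our last result shows that Question 1.1 has no effective answer in general. Following [As17], a *curve in general sense* is a definable subset of $F^2$ containing no differentially independent pair.

**Theorem 1.5.** *From $\Pi\in\mathbb Z[T_1,\dots,T_n]$ one can compute a formula over $\mathbb Q(t)$ defining a curve in general sense $E_\Pi$ with the following properties. If $\Pi$ has an integer zero, then $D$ is existentially definable in $\mathcal F_{E_\Pi}$ without parameters. Otherwise $D$ is not definable there, even with parameters. Hence, by [Ma70], definability of $D$ is undecidable.*

These results have two limits. We do not describe the structure induced on $k$. We also leave open the generic equation of a given *total* degree, whose symbol has constant coefficients and is therefore classical.

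The main idea is to let the highest derivatives of a family of solutions tend to infinity. An unexpected algebraic relation between solutions then becomes a linear relation between branches. Relations of the latter kind were studied by Cerveau [Ce02] and by Barbosa and Pereira [BP25], who show that they force transversely projective structures. We reprove what we need from their work, and refine it along the lines of [CP14, LPT16].

Section 2 contains preliminaries and Section 3 deals with foliations. We prove (AS) and (EC) in Section 4, and (H) and non-definability in Section 5. Section 6 completes the proof of Theorem 1.2. Sections 7 and 8 prove Theorems 1.4 and 1.5.

## 2 Preliminaries

Independence of fields means algebraic independence, and definability allows parameters. The dimension of a definable set is the largest differential transcendence degree of its points over the parameters.

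Every element of $F\setminus k$ is differentially transcendental over $k$. By $\omega$-stability, every finite tuple $\bar a$ has a *base*. This is a countable algebraically closed differential field $k_1$, with $k_0\subseteq k_1\subseteq k$, such that $k_1\langle\bar a\rangle$ is independent from $k$ over $k_1$.

**Fact 2.1** ([As17, Theorem 6.4, Remark 6.5 and the beginning of §8]). *Let $a$ be differentially transcendental over a countable differential field $M$. Suppose $(a,Da)$ lies in a set of dimension at most $1$ which is (existentially) definable over $M$ in $\mathcal F_E$. Then $D$ is (existentially) definable over $M$ in $\mathcal F_E$.*

We write $\Omega_{K/M}$ for the Kähler differentials. A form defined over a subfield keeps its name in any such module. Finitely many identities between rational functions and forms survive restriction to a general fibre of a family, or to a general multisection of a dominant map. We call this *specialisation*. For example, if a form over an algebraically closed field $L$ has a non-zero closed multiple over an extension of $L$, then it has one over $L$.

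The next lemma is the usual back-and-forth argument for predimensions. It will be used for two different functions $\delta$.

**Lemma 2.2.** *Let $\delta:\mathcal K\to\mathbb Z$, and define strong fields as above. Consider a class of $k$-isomorphisms between members of $\mathcal K$, called admissible. Assume that it contains the identity maps, is closed under inverses, preserves $\delta$, and satisfies the following.*

- **(P1)** *$\delta$ is submodular, $\delta(A)\ge\operatorname{dtd}(A/k)$, and $\delta(B)-\delta(A)\le\operatorname{td}(B/A)$ for $A\subseteq B$.*
- **(P2)** *An isomorphism $B\to B'$ extending an admissible map $A\to A'$ is admissible whenever $\delta(B)-\delta(A)=\delta(B')-\delta(A')=\operatorname{td}(B/A)$.*
- **(P3)** *Let $\phi:A\to A'$ be admissible with $A,A'$ strong. Let $B\supseteq A$ satisfy $\delta(B)=\delta(A)$, and let $b\in B\setminus A$. Then $\phi$ extends to an admissible map $\psi$ on $B$ with $\psi(b)\ne b$.*

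*Then the admissible maps between strong fields form a back-and-forth system. If they preserve $E$, they are elementary in $\mathcal F_E$, and $D$ is not definable in $\mathcal F_E$.*

*Proof.* Every finite set lies in a strong field, since $\delta\ge0$. Let $A$ be strong. Call $b$ *free* over $A$ if it lies in no $B\supseteq A$ with $\delta(B)=\delta(A)$. In that case $A(b)^{\rm alg}$ is strong, with predimension $\delta(A)+1$.

By submodularity, finitely many non-free elements lie in a common $B\supseteq A$ with $\delta(B)=\delta(A)$. So, among any $\delta(A)+1$ elements differentially independent over $A$, one is free.

Let $\phi:A\to A'$ be admissible between strong fields, and let $b\notin A$. If $b$ is free, (P2) lets us send it to any free element over $A'$. Otherwise we apply (P3). In both cases the new domain and image are strong, and we can avoid sending $b$ to itself. This gives the back-and-forth property.

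Suppose $D$ is definable over a strong field $A$. Choose $a$ free and differentially transcendental over $A$. Then $A(a)^{\rm alg}$ is strong and does not contain $Da$. Hence its identity map extends to an elementary map moving $Da$, a contradiction. ∎

## 3 Foliations

A *foliation* over an algebraically closed field $k_1$ is a pair $(L,\omega)$, where $L$ is algebraically closed, $\operatorname{td}(L/k_1)=2$ and $0\ne\omega\in\Omega_{L/k_1}$. It is *closed* if a non-zero multiple of $\omega$ is closed. It is *classical* if it is closed or $\omega$ is proportional to a Riccati form. By specialisation, these properties are unaffected by extension of $k_1$.

**Proposition 3.1.** *Let $k_1\subseteq M\subseteq K$ be algebraically closed, with $\operatorname{td}(K/M)$ finite. Let $(L_i,\omega_i)$, $1\le i\le n$, be non-classical foliations over $k_1$, where the $L_i\subseteq K$ are distinct. Let $\mathcal A\subseteq\operatorname{Der}(K/M)$ be the annihilator of the $\omega_i$, and let $K'$ be its field of constants. Then the span of the $\omega_i$ in $\Omega_{K/M}$ has dimension*
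$$\operatorname{td}(K'/M)+\#\{i:L_i\not\subseteq K'\}.$$

We need three lemmas. All fields in them are algebraically closed and lie in one large field.

**Lemma 3.2.** *Let $(L,\omega)$ be a non-closed foliation over $k_1\subseteq M$. If $L\not\subseteq M$, then $\omega$ is non-zero as a form relative to $M$.*

*Proof.* Otherwise $\operatorname{td}(L/M)=1$. Let $p$ be the generic point of a surface model of $(L,\omega)$. Its locus over $M$ is an invariant curve. Only one irreducible invariant curve passes through a non-singular point, so this curve is fixed by all automorphisms over $L$. It is therefore defined over $L\cap M$. Hence $\omega$ is proportional to $du$ for some $u\in L\cap M$, a contradiction. ∎

**Lemma 3.3.** *Let $(L_1,\omega_1)$ and $(L_2,\omega_2)$ be non-closed foliations over $k_1\subseteq M$, with each $L_i$ independent from $M$ over $k_1$. If $\omega_1$ and $\omega_2$ are proportional relative to $M$, then $L_1=L_2$.*

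*Proof.* The form $\omega_2$ vanishes relative to $L=(ML_1)^{\rm alg}$. So $L=(ML_2)^{\rm alg}$ by Lemma 3.2.

Let $\partial\in\operatorname{Der}(M/k_1)$, and let $\partial_i$ be its extension to $L$ which kills $L_i$. The Lie derivative along $\partial_i$ kills $\omega_i$ in $\Omega_{L/M}$. Hence $\xi=\partial_1-\partial_2\in\operatorname{Der}(L/M)$ preserves the line spanned by $\omega_2$.

If $\omega_2(\xi)\ne0$, then $\omega_2/\omega_2(\xi)$ is closed by Cartan's formula, which is excluded. So $\omega_2(\partial_1)=\omega_2(\xi)=0$ for all $\partial$. This says that $\omega_2$ vanishes relative to $L_1$, and Lemma 3.2 gives $L_2\subseteq L_1$. ∎

Let $G$ be $\mathbb G_m$ or $\mathrm{SL}_2$. It acts on flat $\operatorname{Lie}G$-valued forms by the gauge transformations $\Theta\mapsto g^{-1}\Theta g+g^{-1}dg$.

**Lemma 3.4.** *Let $L_1,L_2$ have finite transcendence degree over $M$, and let $\Theta_i$ be a flat form over $L_i$, relative to $M$. If $\Theta_1$ and $\Theta_2$ are gauge equivalent over some extension, then $\Theta_1$ is gauge equivalent over $L_1$ to a form over $L_1\cap L_2$.*

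*Proof.* The common gauge class is fixed by the group generated by the automorphisms over $L_1$ and those over $L_2$. Choose $\sigma$ in this group, and $i\in\{1,2\}$, so that $\operatorname{td}(\sigma L_1/L_i)$ is maximal. Composing with an automorphism over $L_i$, we may assume $\sigma L_1$ is independent from $L_1L_2$ over $L_i$. By maximality this also holds over the other field. Hence it holds over $L_1\cap L_2$.

Now $\Theta_1$ is gauge equivalent to $\sigma\Theta_1$, and by specialisation this holds over $(L_1\cdot\sigma L_1)^{\rm alg}$. Restrict the model of $\sigma L_1$ to a general multisection over that of $L_1\cap L_2$. ∎

A *projective structure* for $\omega$ is a flat form $\Theta=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$ in which $\gamma$ is a non-zero multiple of $\omega$. Flatness means
$$d\gamma=2\alpha\wedge\gamma,\qquad d\alpha=\gamma\wedge\beta,\qquad d\beta=-2\alpha\wedge\beta.\tag{3.1}$$

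We recall that a non-closed foliation has at most one projective structure up to gauge. Upper triangular gauge transformations rescale $\gamma$ and add multiples of $\gamma$ to $\alpha$. So two structures may be assumed to share $\gamma$ and $\alpha$. Their entries $\beta$ then differ by some $h\gamma$, and (3.1) shows that $\sqrt h\,\gamma$ is closed. Thus $h=0$.

If $g\in\mathrm{SL}_2$ has first column $(a,av)^{T}$, then the lower left entry of the gauge transform of $\Theta$ by $g$ is
$$a^2(dv+\gamma-2\alpha v-\beta v^2).\tag{3.2}$$
If instead $g_{11}=0$, that entry is a multiple of $\beta$. In particular Riccati foliations, like closed ones, have projective structures.

*Proof of Proposition 3.1.* The span of the $\omega_i$ is the annihilator of $\mathcal A$, so it contains $dK'$. Discard the indices with $L_i\subseteq K'$. We must show that the remaining forms are linearly independent in $\Omega_{K/K'}$. From now on all forms are relative to $K'$.

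Each $\omega_i$ is non-zero by Lemma 3.2. If $\operatorname{td}(L_i/K')=1$, then $\omega_i$ spans $dL_i$, so $\mathcal A$ kills $L_i$, which is false. Thus $\omega_i$ is a non-classical foliation over $K'$ on $\tilde L_i=(K'L_i)^{\rm alg}$.

By Lemma 3.3 no two of the forms are proportional. The $\tilde L_i$ are distinct, since two independent forms on $\tilde L_i$ would force $\mathcal A$ to kill it.

Suppose there is a linear relation. Pass to a minimal one and rescale, so that $\omega_1+\dots+\omega_n=0$ with $n\ge3$. Let $N$ be the span of these forms. Replace $\mathcal A$ by the annihilator of $N$ in $\operatorname{Der}(K/K')$. Its field of constants is still $K'$.

**Step 1** (see [Ce02] and [BP25, Theorem C]). *One of the following holds.*

(a) *There is a closed form $\theta$ with $d\omega_i=\theta\wedge\omega_i$ for all $i$.*

(b) *After a common rescaling, the $K'$-span of the $\omega_i$ is the dual of a Lie algebra $\mathfrak g$, with $d$ as its usual differential.*

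Write $d\omega_i=\theta_i\wedge\omega_i$. For $\partial\in\mathcal A$ the Lie derivative is $\mathcal L_\partial\omega_i=\theta_i(\partial)\omega_i$. Since the relation is unique up to a scalar, $\theta_i(\partial)=\chi(\partial)$ does not depend on $i$. In particular $\theta_i-\theta_j\in N$.

Suppose some $c\ne0$ satisfies $\partial c=-\chi(\partial)c$ for all $\partial\in\mathcal A$. Rescale by $c$, so that $\mathcal L_\partial\omega_i=0$. Then $d\omega_i\in\bigwedge^2N$, and its coefficients are killed by $\mathcal A$. This is (b).

Suppose there is no such $c$. The form
$$T_{ij}=d\omega_i\wedge\omega_j+\omega_i\wedge d\omega_j=(\theta_i-\theta_j)\wedge\omega_i\wedge\omega_j\in\textstyle\bigwedge^3N$$
satisfies $\mathcal L_\partial T_{ij}=2\chi(\partial)T_{ij}$. Its coefficients in the basis given by $\omega_1,\dots,\omega_{n-1}$ satisfy the equation for $c$, so $T_{ij}=0$.

The affine lines $\theta_i+K\omega_i$, $i<n$, therefore meet pairwise. Their directions are independent, so they have a common point $\theta$. Then $d\omega_i=\theta\wedge\omega_i$ and $d\theta\wedge\omega_i=0$ for all $i$.

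If $n\ge4$, this gives $d\theta=0$. If $n=3$, then $d\theta=\kappa\,\omega_1\wedge\omega_2$. Differentiating gives $\partial\kappa=-2\chi(\partial)\kappa$, so $\sqrt\kappa$ satisfies the equation for $c$ and $\kappa=0$. This is (a).

**Step 2.** *After renumbering, one of the following holds.*

(i) *$d\omega_i=\theta\wedge\omega_i$ for $i=1,2$, with the same closed form $\theta$.*

(ii) *$\omega_1$ and $\omega_2$ have gauge equivalent projective structures over $K$.*

We may assume (b). Each $\ker\omega_i$ is a subalgebra of codimension one in $\mathfrak g$. By the theorem of Lie and Tits [Ti59], the quotient of $\mathfrak g$ by the largest ideal contained in $\ker\omega_i$ embeds in $\mathfrak{sl}_2$. It is not abelian, since $\omega_i$ is not closed.

Work in the coadjoint module $\mathfrak g^*$ modulo its closed elements. There $\omega_i$ generates a simple module $W_i$. If the quotient is two-dimensional, $W_i$ is a line, whose character is the closed form $\theta$ with $d\omega_i=\theta\wedge\omega_i$. Otherwise $W_i$ is the dual of the quotient $\mathfrak{sl}_2$.

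The relation gives $W_1\subseteq\sum_{j>1}W_j$, so we may assume $W_1\cong W_2$. If these are lines, we get (i). Otherwise the two quotients coincide, and constant conjugates of their Maurer–Cartan form give (ii).

**Step 3.** *Both cases are impossible.*

Put $M_0=\tilde L_1\cap\tilde L_2$, so that $\operatorname{td}(M_0/K')\le1$.

In case (ii), specialisation gives a projective structure $\Theta_i$ for $\omega_i$ over $\tilde L_i$. By uniqueness, $\Theta_1$ and $\Theta_2$ are gauge equivalent. By Lemma 3.4, $\Theta_1$ is a gauge transform of a form over $M_0$. Then (3.2) shows that $\omega_1$ is classical, a contradiction.

In case (i), choose a non-zero multiple $\eta_i$ of $\omega_i$ defined over $\tilde L_i$. There is exactly one closed form $\theta_i'$ with $d\eta_i=\theta_i'\wedge\eta_i$, because the difference of two would be a closed multiple of $\eta_i$. It is defined over $\tilde L_i$ by specialisation, and it is gauge equivalent to $\theta$.

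By Lemma 3.4 we can rescale $\eta_1$ so that $\theta_1'$ is defined over $M_0$. As $\eta_1$ is not closed, $M_0=K'(u)^{\rm alg}$ and $d\eta_1=b\,du\wedge\eta_1$ for some $b\in M_0$.

We now argue as in [CP14]. View $\eta_1$ as a form on a smooth affine curve over $M_0$. Its de Rham class satisfies $\nabla[\eta_1]=b\,du\otimes[\eta_1]$ for the Gauss–Manin connection. A rank one subconnection of this connection has regular singularities and finite monodromy. Finiteness follows from [De71, Corollaire 4.2.8], since the punctures contribute only finite monodromy.

So, if $[\eta_1]\ne0$, some non-zero $h\in M_0$ satisfies $dh=-hb\,du$. Then $h\eta_1$ is closed, which is excluded.

Hence $\eta_1=dv+c\,du$ with $v,c\in\tilde L_1$, and $v\notin M_0$ because $\eta_1$ is not a multiple of $du$. The equation for $d\eta_1$ gives $\partial c/\partial v=-b$. So $c\in -bv+M_0$ and $\eta_1$ is a Riccati form, a contradiction. ∎

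## 4 The Ax–Schanuel inequality and existential closedness

In this section and the next, $E$ is defined by $f=0$, where $f$ has order $r$ and a symbol $P$ with no classical branch. Suppose $k_1$ is algebraically closed and contains the coefficients of $P$, and that $\operatorname{td}(p/k_1)=2$. The linear factors of $P(p;dx,dy)$ are then non-classical foliations on $k_1(p)^{\rm alg}$. We call them the *branches at $p$*.

Let $K$ be an algebraically closed field with a finite transcendence basis $\bar u$ over a differential field $M\supseteq k_0$. Put $z_s=D^s\bar u$ and $K_s=K(z_1,\dots,z_s)^{\rm alg}$. We identify $z_s$ with the $M$-derivation of $K$ sending $\bar u$ to $z_s$. Then
$$D^sw\in dw(z_s)+K_{s-1}\qquad(w\in K).\tag{4.1}$$
So, for $p\in K^2$ as above, $f(p)$ is a polynomial in $z_r$ over $K_{r-1}$ of degree at most $m$. Its part of degree $m$ is the product of the linear forms $\omega(z_r)$, where $\omega$ runs over the branches at $p$.

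**Lemma 4.1.** *Let $K\in\mathcal K$, $K\ne k$, and let $k_1\subseteq k$ be as above. Let $p_1,\dots,p_n\in E\cap K^2$ satisfy $\operatorname{td}(p_i/k_1)=2$. There are branches $\omega_i$ at $p_i$ whose span in $\Omega_{K/k}$ has dimension at most $\operatorname{td}(K/k)-\operatorname{dtd}(K/k)$.*

*Proof.* Take $M=k$. The numbers $\operatorname{td}(K_s/K_{s-1})$ are non-increasing and eventually equal $\operatorname{dtd}(K/k)$. So the locus of $z_r$ over $K_{r-1}$ has at least that dimension, and so does its cone at infinity.

The degree $m$ part of each $f(p_i)$ vanishes on this cone. An irreducible component of the cone therefore lies in $\bigcap_i\ker\omega_i$ for some choice of branches. ∎

*Proof of* (AS). We show, by induction on $\operatorname{td}(K/k)$, that if $K$ contains $n$ distinct atoms $L_{p_i}$ then $\operatorname{td}(K/k)\ge n+\operatorname{dtd}(K/k)$. The case $K=k$ is trivial.

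Otherwise choose branches by Lemma 4.1, and apply Proposition 3.1 with $k_1=M=k$. Since $\operatorname{dtd}(K/k)\ge1$, we have $\mathcal A\ne0$ and $K'\ne K$. Let $n'$ of the given atoms lie in $K'$. By induction,
$$\operatorname{td}(K/k)-\operatorname{dtd}(K/k)\ \ge\ \operatorname{td}(K'/k)+n-n'\ \ge\ n.\qquad∎$$

**Lemma 4.2.** *Let $k_1\subseteq k$ be algebraically closed and contain the coefficients of $P$. Let $p\in E\setminus k^2$ satisfy $\operatorname{td}(p/k_1)=2$.*

(a) *$\operatorname{td}(p/k)=2$.*

(b) *If $q\in E$ and $L_q=L_p$, then $k_1(q)^{\rm alg}=k_1(p)^{\rm alg}$.*

*Proof.* Apply Lemma 4.1 to $K=k(p)^{\rm alg}$. If (a) fails, a branch at $p$ vanishes relative to $k$, contrary to Lemma 3.2. In (b) we obtain branches at $p$ and $q$ which are proportional relative to $k$, and Lemma 3.3 applies. ∎

**Lemma 4.3.** *Under the hypotheses of* (EC), *any branches $\omega_1,\dots,\omega_n$ at $p_1,\dots,p_n$ are linearly independent relative to $M$.*

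*Proof.* Apply Proposition 3.1 to $M(\bar p)^{\rm alg}$. If $I=\{i:p_i\in K'^2\}$, the span has dimension $\operatorname{td}(K'/M)+n-|I|\ge n$. ∎

*Proof of* (EC). Regard $K=M(\bar p)^{\rm alg}$ as an abstract field. Extend $D$ from $M$ by taking $z_1,\dots,z_{r-1}$ algebraically independent over $K$. It remains to choose $z_r$.

By Lemma 4.3, on a general $n$-dimensional subspace the degree $m$ parts of $f(p_1),\dots,f(p_n)$ have no common non-trivial zero. Now $n$ hypersurfaces in $\mathbb P^n$ always meet, and ours do not meet at infinity. So the equations $f(p_i)=0$ have a solution $z_r$ over $K_{r-1}$.

This makes $K_{r-1}$ a differential field. Embed it in $\mathcal F$ over $M$. ∎

## 5 Homogeneity

Call a $k$-isomorphism *admissible* if it preserves $E$ in both directions. We verify the hypotheses of Lemma 2.2. This proves (H), and also $1\Rightarrow2$ in Theorem 1.2.

Admissible maps preserve atoms, and hence $\delta$. Property (P1) follows from (AS) and the submodularity of transcendence degree.

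Suppose $\operatorname{td}(p/k)=1$. Then $p$ is algebraic over a differentially transcendental coordinate, so its locus over $k$ determines its differential type. Thus every $k$-isomorphism preserves $E$ on points of transcendence degree at most $1$. This gives (P2), where no new atoms occur.

For (P3) we must allow for solutions which also satisfy an equation of lower order. Let $k_1$ be an algebraically closed differential field with $k_0\subseteq k_1\subseteq k$. Put $H_s(p)=k_1(p,\dots,D^sp)^{\rm alg}$, and let $X_s(p)$ be the locus of $D^sp$ over $H_{s-1}(p)$.

**Lemma 5.1.** *Let $p\in E\setminus k^2$ and $\operatorname{td}(p/k_1)=2$. There is $\rho=\rho(p)$, with $1\le\rho\le r$, such that the following hold.*

- *$X_s(p)$ is the plane for $s<\rho$ and a curve for $s\ge\rho$.*
- *For $s\ge\rho$, $X_{s+1}(p)$ is the line obtained by differentiating the equation of $X_s(p)$.*
- *If $\rho=r$, then $X_\rho(p)$ is a component of the curve $f=0$.*
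- *If $\rho<r$, then $X_\rho(p)$ is a line $\omega=\mathrm{const}$, for some branch $\omega$ at $p$.*

*Proof.* No $X_s$ is a point, because $p$ is differentially transcendental, and $X_r$ lies in the curve $f=0$. Differentiating the equation of a curve $X_s$ gives a line parallel to the tangent of $X_s$ at $D^sp$. This proves the first three assertions.

If $\rho<r$, then $X_r$ is a line contained in $f=0$, so its direction is that of a branch. This direction is defined over $H_0(p)$, and it is the tangent direction at a generic point of $X_\rho$. Hence $X_\rho$ is a line. ∎

*Proof of* (P3). Let $L_{p_1},\dots,L_{p_n}$ be the atoms of $B$ not contained in $A$. Then $\operatorname{td}(B/A)=n$. Since $A$ is strong, $\operatorname{td}(p_I/A)\ge|I|$ for all $I$. In particular $B=A(\bar p)^{\rm alg}$.

Let $\bar a$ be a transcendence basis of $A$ over $k$. Choose a base $k_1$ for $\bar a$, $\phi(\bar a)$, $\bar p$, $b$, together with points of $E$ generating the atoms of $A$. Put
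$$A_1=k_1(\bar a)^{\rm alg},\quad A_1'=\phi(A_1),\quad B_1=A_1(\bar p)^{\rm alg},\quad M=k_1\langle\phi(\bar a),b\rangle^{\rm alg}.$$
Then $b\in B_1$, and the chosen generators of the atoms of $A$ lie in $A_1$.

Call a field embedding $\psi_1:B_1\to F$ *generic* if it extends $\phi|_{A_1}$ and its image is independent from $M$ over $A_1'$. Write $q_i=\psi_1(p_i)$. The tuple $\bar q$ satisfies the hypotheses of (EC), with $k_1$ in place of $k_0$.

**Claim 1.** *If $\psi_1$ is generic and all $q_i\in E$, then the $L_{q_i}$ are distinct atoms not contained in $A'$, and $\operatorname{td}(\bar q/A')=n$.*

Let $J=\{i:q_i\in k^2\}$. By Lemma 4.2, the $L_{q_i}$ with $i\notin J$ are distinct atoms. None lies in $A'$, since Lemma 4.2(b) would then put $q_i$ in $A_1'$. As $A'$ is strong,
$$n-|J|\ \le\ \operatorname{td}(\bar q/A')\ \le\ n-\operatorname{td}(q_J/A_1').$$
But $A_1'$ is independent from $k$ over $k_1$. If $J\ne\emptyset$, then (AS) gives
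$$\operatorname{td}(q_J/A_1')=\operatorname{td}(q_J/k_1)=\operatorname{td}(p_J/k_1)\ge|J|+1,$$
a contradiction. So $J=\emptyset$, which proves Claim 1.

**Claim 2.** *There is a generic $\psi_1$ whose restriction to each $k_1(p_i)^{\rm alg}$ extends to a differential embedding of $k_1\langle p_i\rangle^{\rm alg}$.*

Let $K$ be the algebraic closure of the free composite of $M$ and a copy of $B_1$ over $A_1'$. Let $q_i\in K^2$ be the copy of $p_i$, and put $\rho_i=\rho(p_i)$. We extend $D$ from $M$ by choosing $z_1,\dots,z_r$ in turn, in the notation of (4.1). Consider the condition

$(*_s)$ for each $i$ with $\rho_i>s$, the coordinates of $q_i,Dq_i,\dots,D^sq_i$ are algebraically independent over $k_1$.

It holds for $s=0$. At stage $s$, assuming $(*_{s-1})$, we impose the following equations on $z_s$.

- If $\rho_i=s$, the given map on $H_0(p_i)$ extends to an embedding $\epsilon_i:H_{s-1}(p_i)\to K_{s-1}$ sending $D^jp_i$ to $D^jq_i$ for $j<s$. We impose $D^sq_i\in\epsilon_i(X_s(p_i))$.
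- If $\rho_i<s$, we impose the derivative of the $i$-th equation of the previous stage.

For $s<r$, Lemma 5.1 shows that each equation has the form $\omega_i(z_s)=\text{const}$, with $\omega_i$ a branch at $q_i$. These forms are independent by Lemma 4.3. We take $z_s$ generic in the resulting affine space. The differentiated equations are exactly the conditions on $z_{s+1}$ under which $D$ extends to $K_s$.

At stage $r$ there are $n$ equations, and their leading forms are products of branches. They have a solution over $K_{r-1}$, as in the proof of (EC).

If $(*_s)$ fails for a first time at some $s<r$, we change the rest of the construction. We go on differentiating the equations already imposed. For the indices $j$ with $\rho_j>s$ we impose only $f(q_j)=0$, at stage $r$. The system is solvable for the same reason.

In either case $K_{r-1}$ becomes a differential field, which we embed in $\mathcal F$ over $M$. All $q_j$ lie in $E$. Indeed, if a linear equation was imposed on $q_j$, then $f=0$ is a formal consequence of that equation and its derivatives, as it is for $p_j$. In the other cases $f(q_j)=0$ was imposed directly or through a component. By Claim 1, no $q_j$ lies in $k^2$.

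Suppose $(*_s)$ did fail for the index $i$. Then $\rho(q_i)=s<r$. By Lemma 5.1, $\omega(D^sq_i)\in K_{s-1}$ for some branch $\omega$ at $q_i$. By Lemma 4.3, $\omega$ is independent of the forms constrained at stage $s$. So $\omega(z_s)$ is transcendental over $K_{s-1}$, contradicting (4.1).

Thus no failure occurs. Since $q_i$ is differentially transcendental, no $D^sq_i$ is algebraic over the lower derivatives. So $D^{\rho_i}q_i$ is generic on $\epsilon_i(X_{\rho_i}(p_i))$, and each later derivative is generic on the corresponding line. Hence $\epsilon_i$ extends to a differential embedding. This proves Claim 2.

Take $\psi_1$ as in Claim 2. By Claim 1, $\phi\cup\psi_1$ extends to an isomorphism $\psi:B\to B'=A'(\bar q)^{\rm alg}$. Since $A'$ is strong, the only atoms of $B'$ outside $A'$ are the $L_{q_i}$.

By Lemma 4.2(b), every point of $E$ generating $L_{p_i}$ lies in $k_1(p_i)^{\rm alg}$, and similarly for $q_i$. On these fields $\psi$ preserves $E$ by Claim 2. So $\psi$ is admissible. Finally $\psi(b)\notin M$ while $b\in M$, so $\psi(b)\ne b$. ∎

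## 6 Classical branches

The implication $2\Rightarrow3$ in Theorem 1.2 is trivial. The following proposition gives $3\Rightarrow1$.

**Proposition 6.1.** *Suppose $P$ has a classical branch. After possibly interchanging $x$ and $y$, there is a polynomial $g(x,y)$, either zero or a monomial, such that the equation $P(x,y;Dx,Dy-g)=0$ defines $D$.*

We first extend Fact 2.1.

**Lemma 6.2.** *Let $Z$ be definable in $\mathcal F_E$ over $k_0$. Let $\bar p\in Z$ satisfy $\operatorname{dtd}(\bar p/k_0)=\dim Z$, and put $K=k_0(\bar p)^{\rm alg}$. Let $a_1,\dots,a_\ell\in K$ be differentially independent over $k_0$. Suppose $Q=\sum h_jDa_j$ lies in $K$, where the $h_j\in k_0(\bar a)^{\rm alg}$ are not all zero. Then $D$ is definable in $\mathcal F_E$.*

*Proof.* A definable set $X\subseteq F$ has dimension $1$ exactly when $X+X=F$. By induction on the number of variables, dimension is definable in $\mathcal F_E$.

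Adjoin $\bar a,Q$ to the coordinates of $Z$, using algebraic equations with finite fibres. Let $Y$ be the set of values of $(\bar a,Q)$ whose fibre has dimension at least $\dim Z-\ell$. Then $Y$ is definable in $\mathcal F_E$, has dimension at most $\ell$, and contains $(\bar a,Q)$.

Say $h_1\ne0$, and put $M=k_0\langle a_2,\dots,a_\ell\rangle$. The fibre of $Y$ over $(a_2,\dots,a_\ell)$ has dimension at most $1$ and contains $(a_1,Q)$. Since $Q$ and $Da_1$ are interalgebraic over $M(a_1)$, Fact 2.1 applies. ∎

*Proof of Proposition 6.1.* We may assume the classical branch is $\omega=dy-s\,dx$, on $L=k_0(x,y)^{\rm alg}$. We construct a field $K=k_0(p_1,\dots,p_n)^{\rm alg}$, where the $p_i$ are distinct copies of $(x,y)$. The corresponding forms $\omega_i$ will be linearly independent, with annihilator $\mathcal A\subseteq\operatorname{Der}(K/k_0)$ of some dimension $\ell\ge1$. We also find algebraically independent $a_1,\dots,a_\ell\in K$ such that:

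- $\sum_jh_j\,da_j=\sum_i\lambda_i\omega_i$, with $h_j\in k_0(\bar a)^{\rm alg}$ and all $\lambda_i\in K^\times$;
- $\mathcal A$ acts on $\bar a$ with rank $\ell-1$.

*The Riccati case.* Take four copies of $L$, independent over $k_0(u)^{\rm alg}$. Take $\ell=1$, and let $a_1$ be the cross-ratio of $v_1,\dots,v_4$. The cross-ratio of four solutions of a Riccati equation is constant, which gives both properties.

*The closed case.* If $\omega$ is proportional to some $du$, take $n=\ell=1$ and $a_1=u$.

Otherwise choose a closed multiple $\omega^c$ of $\omega$, regular on an affine surface $S$. It equals $\alpha^*\eta$ for a map $\alpha$ from $S$ to a commutative algebraic group $G$ and an invariant form $\eta$. Indeed, the class of $\omega^c$ in $H^1_{\rm dR}(S)$ comes from the universal vector extension of the semiabelian Albanese variety of $S$ [Se59], and an exact form comes from $\mathbb G_a$. We may assume that $\alpha(S)$ contains $0$ and generates $G$. Then $\alpha^*$ is injective on invariant forms.

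Put $n=\ell=\dim G$, take independent copies of $L$, and let $a=\sum\alpha(p_i)$. The pull-back of $\eta$ by $a$ is $\sum\omega^c(p_i)$.

The ratio of two proportional closed forms is a first integral, and there is no non-constant one. So the constant multiples of $\eta$ are the only invariant forms which kill the tangent direction of the foliation. Hence the tangent directions at the independent points $p_i$ span the hyperplane $\ker\eta$ of $\operatorname{Lie}G$. Since $\omega^c\ne0$, the point $a$ is generic in $G$. Let $\bar a$ be a transcendence basis of $k_0(a)$. Both properties follow.

*Choice of $g$.* For a polynomial $g$, choose a derivation $D_0$ of $K$ extending $D|_{k_0}$ with $D_0y_i-s(p_i)D_0x_i=g(p_i)$ for all $i$. Let $\partial_1,\dots,\partial_\ell$ be a basis of $\mathcal A$. Define $D=D_0+\sum\zeta_j\partial_j$ on $K$, where the $\zeta_j$ and all their derivatives are algebraically independent over $K$. Embed the resulting differential field in $\mathcal F$. Then all $p_i$ lie in $E$, and
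$$Q:=\sum h_jDa_j=Q_0+\sum\lambda_ig(p_i)\in K,$$
where $Q_0$ does not depend on $g$.

Choose $0\ne\partial\in\mathcal A$ killing $\bar a$. Polynomials take arbitrary $1$-jets at distinct points. So $\partial\big(\sum\lambda_ig(p_i)\big)\ne0$ for some monomial $g$. For this $g$ or for $g=0$ we have $\partial Q\ne0$.

Then $\mathcal A$ acts on $(\bar a,Q)$ with rank $\ell$. By (4.1), some $\ell$ of these elements are differentially independent. Since $Q\in k_0\langle\bar a\rangle^{\rm alg}$, the tuple $\bar a$ is differentially independent.

It remains to find a set $Z$ of dimension at most $\ell$ for Lemma 6.2. In the closed case take $Z=E^\ell$.

In the Riccati case, take the tuples $(u',p_1',\dots,p_4')$ such that each $p_i'\in E$ and each $(u',p_i')$ lies on the locus of $(u,p_1)$, in an open part which is finite over the plane. Discard those $u'$ whose fibre has positive dimension. Since $\dim E\le1$, a differentially transcendental $u'$ is not discarded. The remaining set has dimension at most $1$ and contains our tuple. Lemma 6.2 completes the proof. ∎

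## 7 Generic equations

Suppose $\gamma=dy-s\,dx$ has a projective structure. After a gauge transformation, (3.1) gives $\alpha=\frac12s_y\,dx$ and $\beta=\frac12s_{yy}\,dx+R\gamma$, where
$$R_x+sR_y+2s_yR=\tfrac12s_{yyy}.\tag{7.1}$$
Averaging over conjugates, we may take $R$ rational in $x,y,s$.

**Lemma 7.1.** *For $s_0=y^2/x+y^3/(x-1)$, equation (7.1) has no rational solution, and its homogeneous part has no non-zero rational solution. In particular $dy-s_0\,dx$ is not classical.*

*Proof.* Write $R=\sum R_j(x)y^j$. Let $\varepsilon=1$ for (7.1), and $\varepsilon=0$ for its homogeneous part. Then
$$R_j'+\frac{j+3}{x}R_{j-1}+\frac{j+4}{x-1}R_{j-2}=\begin{cases}3\varepsilon/(x-1)&j=0,\\0&j\ne0.\end{cases}$$
If $\varepsilon=1$ and $R$ has no negative powers of $y$, then $R_0'=3/(x-1)$, which is impossible.

In the remaining cases the lowest coefficient $R_{j_0}=c$ is a non-zero constant. The residue at $x=0$ in the equation for $j_0+1$ gives $j_0=-4$. Then $R_{-3}$ is constant. The residue at $x=1$ in the equation for $j=-2$ now gives $c=0$, a contradiction. ∎

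*Proof of Theorem 1.4.* The symbol $P$ has algebraically independent coefficients, so its branches are conjugate. We show that they are not classical by a degeneration, as in [CD22].

We may write $P=P_0+\epsilon P_1$, where $P_0=x(x-1)(dy-s_0\,dx)\,dx^{m-1}$, and where $\epsilon$ and the coefficients of $P_1$ are algebraically independent. By Hensel's lemma, one branch has slope $s=s_0+O(\epsilon)$, a power series whose coefficients are rational in $x,y$.

If this branch were classical, (7.1) would have a solution which is a Puiseux series in $\epsilon$ with such coefficients. Its constant term, or its leading coefficient if there is a pole, would contradict Lemma 7.1. So Theorems 1.2 and 1.3 apply.

It remains to show that distinct points of $E\setminus k^2$ generate distinct atoms. Let $k_1$ be the algebraic closure of the differential field generated by the coefficients of $P$. Let $c_0,c_1$ be the coefficients of $1$ and $X$ in $f$, and let $p\in E\setminus k^2$.

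Suppose $\operatorname{td}(p/k_1)\le1$. Let $M$ be generated, as a differential field, by all coefficients except $c_0$. Then $\operatorname{dtd}(p/M)\le1$, and $c_0\in M\langle p\rangle$ because $f(p)=0$. So $p$ is differentially algebraic over $M\langle c_0\rangle$, and $p\in k^2$. This is a contradiction. By Lemma 4.2(a), $L_p$ is therefore an atom.

Suppose $q\in E$, $q\ne p$ and $L_q=L_p$. By symmetry, assume that the first coordinates differ. By Lemma 4.2(b), $q$ is algebraic over $k_1(p)$. Let $M$ now be generated by all coefficients except $c_0,c_1$. The equations $f(p)=f(q)=0$ give $c_0,c_1\in M\langle p\rangle^{\rm alg}$. Since $\operatorname{dtd}(p/M)\le2$, we get $p\in k^2$ again. Now (AS) gives the inequality. ∎

## 8 Undecidability

In this section $k_0=\mathbb Q(t)^{\rm alg}$, and $C\subseteq k$ is the field of constants. For $\lambda\in C^n$ let $A_\lambda$ be the elliptic curve
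$$y^2=x(x-1)(x-s_\lambda),\qquad s_\lambda=t^{3n}+\lambda_nt^n+\dots+\lambda_1t.$$
Its $j$-invariant is non-constant, so it has no complex multiplication.

The $A_\lambda$ are pairwise non-isogenous. Indeed, the $j$-invariants of isogenous curves have the same poles. So an isogeny between $A_\lambda$ and $A_{\lambda'}$ makes $s_\lambda(s_\lambda-1)$ and $s_{\lambda'}(s_{\lambda'}-1)$ have the same zeros, and there are at least $3n+1$ of these. At each of them $\Delta^3-\Delta$ vanishes, where $\Delta=s_\lambda-s_{\lambda'}$. Since $\deg\Delta\le n$ and $\Delta(0)=0$, we get $\Delta=0$.

We use the Manin homomorphism $\mu_\lambda:A_\lambda(F)\to F$ [Ma63, Ma00]. It is surjective and is given by one formula, uniformly in $\lambda$. After normalisation, for $y\ne0$,
$$\mu_\lambda(x,y)=D^2x/y+(\text{terms of order at most }1).$$

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. Define $E_\Pi$ to be the set of the following pairs, where $\lambda$ ranges over $C^n$:

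1. $(u,x(q))$, where $q\in A_0$ and $\mu_0(q)=D^2u$;
2. $(x(q),x(q'))$, where $q\in A_\lambda$, $q'\in A_{\lambda'}$, $\lambda'=\lambda\pm e_i$ and $\mu_\lambda(q)=\mu_{\lambda'}(q')$;
3. $(x(q),v)$, where $q\in A_\lambda$, $\Pi(\lambda)=0$ and $\mu_\lambda(q)=tD^2v$.

A formula for $E_\Pi$ is computable from $\Pi$. In each pair, either coordinate is differentially algebraic over the other. So $E_\Pi$ and all its iterated compositions have dimension at most $1$.

*Proof of Theorem 1.5 when $\Pi$ has an integer zero.* Join $0$ to this zero by a path in $\mathbb Z^n$. Let $a$ be differentially transcendental, and put $v=Da/2$ and $u=tv-a$. Then $D^2u=tD^2v$.

On each curve $A_\lambda$ along the path, choose a point with $\mu_\lambda(q)=D^2u$. This shows that $(u,v)$ lies in an iterated composition $E'$ of $E_\Pi$. The existential formula $E'(ty/2-x,\,y/2)$ defines a set of dimension at most $1$ containing $(a,Da)$. Apply Fact 2.1. ∎

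From now on suppose $\Pi$ has no integer zero. Put $c_\lambda=1$ for $\lambda\in\mathbb Z^n$, and $c_\lambda=t$ otherwise. Define
$$G_\lambda=\mathbb G_a\times A_\lambda,\qquad\Gamma_\lambda=\{(u,q)\in G_\lambda(F):\mu_\lambda(q)=c_\lambda D^2u\}.$$
We have $c_\lambda=c_{\lambda\pm e_i}$, $c_0=1$, and $c_\lambda=t$ whenever $\Pi(\lambda)=0$. So $E_\Pi$ is a union of sets each definable over $k$ from the field structure and the $\Gamma_\lambda$.

Call a $k$-isomorphism *admissible* if it preserves every $\Gamma_\lambda$. The group $\Gamma_\lambda$ is closed under division in $G_\lambda(F)$. For $K\in\mathcal K$ put
$$\delta(K)=\operatorname{td}(K/k)-\sum_\lambda\dim_{\mathbb Q}\Gamma_\lambda(K)/\Gamma_\lambda(k).$$

It suffices to verify (P1)–(P3). The resulting back-and-forth system consists of maps elementary for the $\Gamma_\lambda$. These preserve $E_\Pi$, so Lemma 2.2 applies.

For $\gamma=(u,(x,y))\in G_\lambda$ put $\omega_\gamma=dx/y-c_\lambda\,du$. Relative to any field over which $t$ and $\lambda$ are defined, this form is closed and additive in $\gamma$. Below, $W=\bigoplus W_\lambda$ denotes a finite sum of finitely generated subgroups $W_\lambda\subseteq G_\lambda(K)$, and $W(K')$ denotes its $K'$-rational part. The following substitute for Proposition 3.1 is Ax's argument [Ax71, Ki09].

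**Lemma 8.1.** *Let $M\subseteq K$ be algebraically closed, with $\operatorname{td}(K/M)$ finite, and let $M$ contain $t$ and the relevant $\lambda$. Let $\mathcal A\subseteq\operatorname{Der}(K/M)$ be the annihilator of the $\omega_\gamma$, for $\gamma\in\bigcup W_\lambda$, and let $K'$ be its field of constants. Then these forms span a subspace of $\Omega_{K/M}$ of dimension*
$$\operatorname{td}(K'/M)+\operatorname{rank}W/W(K').$$

*Proof.* As before, we must show that points $\gamma_i=(u_i,q_i)$ which are independent modulo $W(K')$ give forms independent in $\Omega_{K/K'}$. Take a minimal relation $\sum a_i\omega_{\gamma_i}=0$ with one coefficient equal to $1$. Lie derivatives along $\mathcal A$ kill the forms, so all $a_i\in K'$.

Then $\sum a_i\,dx_i/y_i$ is exact, and it is regular on a smooth projective model. Hence it is zero. So the locus of $\bar q$ over $K'$ lies in a coset of a proper abelian subvariety.

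The curves are non-isogenous and have no complex multiplication. Therefore a non-trivial integer combination $(u,q)$ of the $\gamma_i$ belonging to a single $\lambda$ has $q\in A_\lambda(K')$. Its form is $-c_\lambda\,du$, so $\mathcal A$ kills $u$ and $u\in K'$. This contradicts independence. ∎

*Proof of Theorem 1.5 when $\Pi$ has no integer zero.*

(P1) Let $K\in\mathcal K$, $K\ne k$, and let $W_\lambda\subseteq\Gamma_\lambda(K)$. By (4.1) we have $\omega_\gamma(z_2)\in K_1$ for all $\gamma\in W_\lambda$. The locus of $z_2$ over $K_1$ has dimension at least $\operatorname{dtd}(K/k)$, so $\dim\mathcal A\ge\operatorname{dtd}(K/k)\ge1$. By Lemma 8.1 with $M=k$, and induction on $\operatorname{td}(K/k)$,
$$\operatorname{td}(K/k)-\operatorname{dtd}(K/k)\ \ge\ \operatorname{td}(K'/k)+\operatorname{rank}W/W(K')\ \ge\ \operatorname{rank}W/W(k).$$
Thus $\delta(K)\ge\operatorname{dtd}(K/k)$. The rest of (P1) is immediate, and so is (P2).

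(P3) Let $\gamma_1,\dots,\gamma_N$ be the union of bases of the spaces $\Gamma_\lambda(B)/\Gamma_\lambda(A)$, and let $W$ be the group they generate. Then $B=A(\bar\gamma)^{\rm alg}$ and $\operatorname{td}(B/A)=N$.

Define $k_1,A_1,A_1',B_1,M$ as in Section 5, with $\bar\gamma$ in place of $\bar p$. Choose $k_1$ to contain the relevant $\lambda$, and so that $A_1$ contains bases of the spaces $\Gamma_\lambda(A)/\Gamma_\lambda(k)$. Let $K$ be the algebraic closure of the free composite of $M$ and a copy of $B_1$ over $A_1'$.

Since $A$ is strong, the copy of $W$ satisfies $\operatorname{td}(K'/M)\ge\operatorname{rank}W(K')$ for every algebraically closed $K'$ between $M$ and $K$. By Lemma 8.1 the copies of the $\omega_{\gamma_i}$ are independent in $\Omega_{K/M}$.

Take $z_1$ generic. The equations of the $\Gamma_\lambda$ then form a non-singular linear system for $z_2$, which we solve. This gives a generic embedding $\psi_1:B_1\to F$ sending each $\gamma_i$ into its $\Gamma_\lambda$.

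Let $j$ be the rank of the subgroup of $W$ which $\psi_1$ sends into $\bigoplus\Gamma_\lambda(A')$. We have $\Gamma_\lambda(A')=\Gamma_\lambda(A_1')+\Gamma_\lambda(k)$. So, after subtracting elements of the groups $\Gamma_\lambda(A_1)$, we find points $\beta_1,\dots,\beta_j$ of the groups $\Gamma_\lambda(B_1)$ which are independent modulo $\bigoplus\Gamma_\lambda(A)$ and have images rational over $k$. Since $A'$ is strong,
$$N-j\ \le\ \operatorname{td}(\psi_1\bar\gamma/A')\ \le\ N-\operatorname{td}(\psi_1\bar\beta/A_1')\ =\ N-\operatorname{td}(\bar\beta/k_1).$$
If $j>0$, then (P1) gives $\operatorname{td}(\bar\beta/k_1)\ge j+1$, a contradiction.

Hence $j=0$ and $\operatorname{td}(\psi_1\bar\gamma/A')=N$. So $\phi\cup\psi_1$ extends to an isomorphism $\psi:B\to B'$.

This map sends $\Gamma_\lambda(B)$ into $\Gamma_\lambda(B')$, because $\Gamma_\lambda$ is closed under division. It is onto, because $A'$ is strong. Thus $\psi$ is admissible. Finally $\psi(b)\notin M$ and $b\in M$, so $\psi(b)\ne b$. ∎
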